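\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{Theorem~\ref{#1}}\begin{restatedinner}}{\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\Par}{\mathrm{Par}}

\begin{document}

\title{Paramount Matrices and Resistor Networks on Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

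\begin{abstract}
The admittance matrix of a resistor network is paramount: each principal minor is at least the absolute value of every other minor on the same rows. This remains true for the generalized networks of Bruno and Weinberg, in which the graph is replaced by a regular matroid. We prove that the converse holds for generalized networks if and only if there are at most three ports. No test on a bounded number of ports repairs this failure, and an $n\times n$ paramount matrix can be a factor $\Omega(n)$ away from every admittance matrix. We also show that every nonsingular network with $n$ ports is approximated within a factor $n^7$ by a network with $n$ resistors. From this we compute the tropicalization of the principal minors of admittance matrices. It has the same convex hull as the tropicalization for paramount matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real matrix. We write $A(S,T)$ for its minor with row set $S$ and column set $T$, and abbreviate $A(S,S)$ to $A_S$. A symmetric $n\times n$ matrix is {\em paramount} if
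\[
A_S\geq |A(S,T)| \quad\text{for all } S,T\subseteq[n]=\{1,\dots,n\} \text{ with } |S|=|T|.
\]
Such matrices arise from electrical networks. Consider a graph in which $n$ edges are designated as {\em ports} and the others are resistors. Voltages $v\in\R^n$ applied at the ports draw currents $Yv$, and the {\em admittance matrix} $Y$ is paramount by a theorem of Cederbaum \cite{Ced}.

The {\em resistance $n$-port problem} asks which matrices occur in this way. Weinberg \cite{Wei} called it the four-color problem of network synthesis. For $n\leq3$ the answer is that every paramount matrix occurs, by work of Tellegen and of Slepian and Weinberg \cite{SW}. For graphs with more ports this is known to fail; see \cite{Wei}. One difficulty is that nonsingular paramount matrices are closed under inversion, while the corresponding operation on networks is duality, and a nonplanar graph has no dual graph.

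Bruno and Weinberg \cite{BW} restored duality in 1976 by replacing the graph with an arbitrary regular matroid. The admittance matrices of these {\em generalized networks} are still paramount. We call them {\em realizable}. Their work \cite{BW,Wei} leaves open whether paramountcy is sufficient in this setting, and we know of no later answer. Our main result settles the question for every number of ports.

\begin{restated}{thm:main}
Every $n\times n$ paramount matrix is realizable if and only if $n\leq3$. For each $n\geq4$ there is a nonempty open set of symmetric $n\times n$ matrices that are paramount and not realizable.
\end{restated}

The obstruction combines the conformal decomposition of voltages \cite{Roc,Tut} with the passivity of resistors. It is a relative of the classical no-gain property; compare \cite{Wol}. It involves neither the size nor the structure of the network, and it also rules out two weaker forms of sufficiency. For every $m$ there is a nonrealizable paramount matrix that becomes realizable by a graph whenever all but $m$ of its ports are terminated (Theorem~\ref{thm:local}). There are also $n\times n$ paramount matrices that no realizable matrix approximates within a factor smaller than $2(n-1)/9$ (Theorem~\ref{thm:gap}).

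Up to a polynomial factor, however, realizable matrices have a simple description. Here $\preceq$ denotes the positive semidefinite order.

\begin{restated}{thm:reduction}
Let $Y$ be the positive definite admittance matrix of a generalized network with $n$ ports. There are a nonsingular totally unimodular $n\times n$ matrix $N$ and a positive diagonal matrix $D$ such that
\[
Y\preceq N^TDN\preceq n^7\,Y.
\]
Moreover, $N^TDN$ is the admittance matrix of a reweighted minor of the network with $n$ resistors.
\end{restated}

The closest earlier result is due to Li and Schild \cite{LS}. For graphs, they obtain a $(1+\varepsilon)$-approximation by a reweighted minor with $O(\varepsilon^{-2}n\log n)$ edges. Our argument is elementary and works for all regular matroids, at the price of a much larger factor.

The tropicalization of the principal minors of all positive definite matrices was described by Al Ahmadieh, Rinc\'on, Vinzant, and Yu \cite{ARVY}. We combine their Cauchy--Binet formula for the growth of a Gram determinant with Theorem~\ref{thm:reduction} to compute the tropicalization for realizable matrices. As a consequence, paramount matrices and realizable matrices have the same bounded ratios of products of principal minors, in the sense of Hall and Johnson \cite{HJ}. We do not solve the $n$-port problem itself, which asks for an exact description of the realizable matrices.

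\begin{example}\label{ex:four}
The matrix
\[
A=\begin{pmatrix}6&4&6&6\\4&6&6&6\\6&6&9&6\\6&6&6&9\end{pmatrix}
\]
is paramount. It sends the voltages $v=(5,5,-3,-3)$ to the currents $Av=(14,14,15,15)$. Thus ports $1$ and $2$ supply power, ports $3$ and $4$ absorb it, and each absorbing port carries slightly more current than each supplying port. We will see that in any network this forces
\[
|v_1|+|v_2|\geq 2\,(|v_3|+|v_4|).
\]
Since $10<12$, the matrix $A$ is not realizable.
\end{example}

\subsection*{Organization}
Section~\ref{sec:background} collects the facts we need about regular subspaces, networks, and paramount matrices. In Section~\ref{sec:cuts} we derive the cut inequalities and prove the main theorem. Section~\ref{sec:many} applies these inequalities to matrices with many ports. In Section~\ref{sec:trop} we reduce a network to $n$ resistors and compare the two tropicalizations. The combinatorial lemma behind this reduction is proved in Section~\ref{sec:proof}.

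\section{Definitions and Background}\label{sec:background}

\subsection{Regular subspaces}
A matrix is {\bf totally unimodular} if all of its minors lie in $\{0,\pm1\}$. For a finite set $E$, a subspace $K\subseteq\R^E$ is {\bf regular} if it is the row space of a totally unimodular matrix. The column matroid of such a matrix is a {\bf regular matroid}. The rank of $S\subseteq E$ in this matroid is the dimension of the projection of $K$ to $\R^S$. The cut space and the cycle space of a directed graph are regular.

For a vector $x\in\R^E$, let $x_S$ denote its restriction to $S$. To {\bf delete} $e\in E$ is to project $K$ to $\R^{E\setminus e}$. To {\bf contract} $e$ is to intersect $K$ with $\{x_e=0\}$ and then project. The subspaces obtained by these operations are the {\bf minors} of $K$.

A vector $u$ {\bf conforms} to $x$ if $u_ex_e>0$ whenever $u_e\neq0$. A {\bf conformal decomposition} of $x$ is a finite sum $x=\sum_jt_ju_j$ in which each $t_j$ is positive and each $u_j$ is a $\{0,\pm1\}$-vector conforming to $x$. In particular $|x_e|=\sum_jt_j|(u_j)_e|$ for every $e$.

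We use the following standard facts about a regular subspace $K$ \cite{Tut,Roc,Oxl}.
\begin{enumerate}
\item[(R1)] The orthogonal complement $K^\perp$ and all minors of $K$ are regular.
\item[(R2)] Every nonzero vector of minimal support in $K$ is a multiple of a $\{0,\pm1\}$-vector. Every vector in $K$ has a conformal decomposition whose terms lie in $K$.
\item[(R3)] If the rows of a matrix form a basis of $K$ and some of its columns form an identity matrix, then the matrix is totally unimodular.
\end{enumerate}

\subsection{Networks}
A {\bf generalized network}, or simply a {\bf network}, has a set $P=[n]$ of ports and a disjoint finite set $R$ of resistors. It is given by conductances $g_e>0$ for $e\in R$ and a regular subspace $K\subseteq\R^{P\cup R}$ that projects onto $\R^P$. Vectors in $K$ are voltages and vectors in $K^\perp$ are currents. For an ordinary network, $K$ is the cut space of a graph. The {\bf admittance matrix} is the symmetric matrix $Y$ defined by
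\[
v^TYv=\min\Big\{\sum_{e\in R}g_ex_e^2 \ :\ x\in K,\ x_P=v\Big\}.
\]
A matrix is {\bf realizable} if it is the admittance matrix of a network. The impedance matrix of a network, when it exists, is given by the same formula with $K^\perp$ and $1/g_e$ in place of $K$ and $g_e$. By (R1), impedance matrices are therefore realizable too.

The minimum above is attained at a unique vector $x(v)$, which depends linearly on $v$. For the bilinear form $\sum_e g_ex_ex'_e$, this vector is orthogonal to every element of $K$ that vanishes on $P$. Writing $\xi\in K$ as $x(\xi_P)$ plus such an element gives
\begin{equation}\label{eq:kirchhoff}
\xi_P\cdot Yv=\sum_{e\in R}g_e\,\xi_e\,x_e(v)\qquad\text{for all }\xi\in K.
\end{equation}
Equivalently, the vector equal to $-Yv$ on $P$ and to $g_ex_e(v)$ at each $e\in R$ lies in $K^\perp$.

\begin{example}\label{ex:NDN}
Let $N$ be a totally unimodular matrix with $n$ columns and let $D$ be a positive diagonal matrix. The subspace $K=\{(v,Nv):v\in\R^n\}$ is regular. Taking the entries of $D$ as conductances shows that $N^TDN$ is realizable.
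\end{example}

Let $A$ be positive semidefinite and let $h\in[0,\infty]$. To {\bf terminate} port $k$ with conductance $h$ is to pass to the matrix of the quadratic form
\[
\min_{v_k}\ \big(v^TAv+hv_k^2\big)
\]
in the remaining variables. For $h=\infty$ this means setting $v_k=0$. For $h=0$ we denote the result by $A/k$. It is the Schur complement of $A_{kk}$ if $A_{kk}>0$, and it is obtained by erasing row and column $k$ if $A_{kk}=0$. Termination preserves realizability, since the port becomes a resistor, is deleted, or is contracted.

\subsection{Paramount matrices}
We recall the proof that paramountcy is necessary.

\begin{proposition}[\cite{Ced,BW}]\label{prop:necessary}
Every realizable matrix is paramount.
\end{proposition}

\begin{proof}
The set $P$ is independent in the matroid of $K$, so it extends to a basis. By (R3), $K$ is the row space of a totally unimodular matrix
\[
\begin{pmatrix}I&B_1\\0&B_2\end{pmatrix}
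\]
with column blocks $P$ and $R$, in which $B_2$ has independent rows. Let $H$ index the rows of $B_2$, let $B$ be the second column block, and put $W=B\diag(g)B^T$. Then $W_H>0$, and $Y$ is the Schur complement of the block of $W$ indexed by $H$. By the Cauchy--Binet formula,
\[
W_H\cdot Y(S,T)=W(S\cup H,T\cup H)=\sum_U B(S\cup H,U)\,B(T\cup H,U)\prod_{e\in U}g_e.
\]
The claim follows because $|ab|\leq a^2$ for $a,b\in\{0,\pm1\}$.
\end{proof}

In the other direction we use two classical synthesis results. A symmetric matrix is {\bf dominant} if $A_{ii}\geq\sum_{j\neq i}|A_{ij}|$ for all $i$.

\begin{theorem}[Tellegen; Slepian and Weinberg \cite{SW}]\label{thm:classical}
Every paramount matrix of size at most three, and every dominant matrix, is the admittance matrix of a network on a graph.
\end{theorem}

If $D=\diag(d_1,\dots,d_n)$, then expanding a minor of $A+D$ in the entries of $D$ gives
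\begin{equation}\label{eq:diagonal}
(A+D)(S,T)=\sum_{U\subseteq S\cap T}\pm A(S\setminus U,T\setminus U)\prod_{i\in U}d_i,
\end{equation}
where all signs are positive when $S=T$.

\begin{lemma}\label{lem:closure}
Let $A$ be paramount.
\begin{enumerate}
\item For $\varepsilon>0$, every symmetric matrix sufficiently close to $A+\varepsilon I$ is paramount.
\item If $A$ is positive definite, then $A^{-1}$ and each $A/k$ are paramount.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $S\neq T$ and compare the expansions \eqref{eq:diagonal} for $(S,S)$ and $(S,T)$ term by term. The first has the additional term $\varepsilon^{|S|}$, so all of the defining inequalities become strict.

For (2), Jacobi's identity gives $|A^{-1}(S,T)|=|A([n]\setminus S,[n]\setminus T)|/\det A$, so $A^{-1}$ is paramount. The matrix $A/k$ is the inverse of a principal submatrix of $A^{-1}$.
\end{proof}

\section{Cut Inequalities and Paramount Matrices}\label{sec:cuts}

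In a graph, a voltage is a conformal sum of cuts, and the resistors carry current across each of these cuts in one direction only. The following lemma records what this says about the ports of a generalized network.

\begin{lemma}\label{lem:cuts}
Let $Y$ be realizable. Every $v\in\R^n$ has a conformal decomposition $v=\sum_jt_ju_j$ with the following properties.
\begin{enumerate}
\item For every $j$ we have $u_j\cdot Yv\geq0$.
\item If $Y$ is positive definite, then for every $w\in\R^n$,
\[
\Big(\sum_jt_j\,|u_j\cdot w|\Big)^2\leq (v^TYv)\,(w^TY^{-1}w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2) there is a conformal decomposition $x(v)=\sum_jt_j\xi_j$ with $\xi_j\in K$. Put $u_j=(\xi_j)_P$, discarding the terms with $u_j=0$. Since $\xi_j$ conforms to $x(v)$, every summand on the right of \eqref{eq:kirchhoff} is nonnegative for $\xi=\xi_j$. This proves (1).

For (2), apply \eqref{eq:kirchhoff} with $v'=Y^{-1}w$ in place of $v$. We obtain
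\[
\sum_jt_j|u_j\cdot w|\leq\sum_{e\in R}g_e\,|x_e(v')|\sum_jt_j|(\xi_j)_e|\leq\sum_{e\in R}g_e\,|x_e(v')|\,|x_e(v)|.
\]
By the Cauchy--Schwarz inequality, the square of the last sum is at most $(v^TYv)(v'^TYv')$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $n\times n$ paramount matrix is realizable if and only if $n\leq3$. For each $n\geq4$ there is a nonempty open set of symmetric $n\times n$ matrices that are paramount and not realizable.
\end{theorem}

\begin{proof}
The case $n\leq3$ is contained in Theorem~\ref{thm:classical}. Let $A$ be the matrix of Example~\ref{ex:four}. We first check that it is paramount. Its $2\times2$ minors, with rows and columns in the order $12,13,14,23,24,34$, form the matrix
\[
\begin{pmatrix}
20&12&12&-12&-12&0\\
12&18&0&0&-12&-18\\
12&0&18&-12&0&18\\
-12&0&-12&18&0&-18\\
-12&-12&0&0&18&18\\
0&-18&18&-18&18&45
\end{pmatrix}.
\]
Its determinant is $36$ and its adjugate is
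\[
6\begin{pmatrix}9&6&-6&-6\\6&9&-6&-6\\-6&-6&6&4\\-6&-6&4&6\end{pmatrix}.
\]
In these two matrices, and in $A$ itself, each diagonal entry is at least the absolute value of every entry in its row. Hence $A$ is paramount, and so is the $n\times n$ matrix $A\oplus0$.

Let $v=(5,5,-3,-3,0,\dots,0)$. Suppose that $Y$ is realizable and that each of the first four coordinates of $Yv$ is within $1/4$ of the corresponding coordinate of $(14,14,15,15)$. Take a decomposition $v=\sum_jt_ju_j$ from Lemma~\ref{lem:cuts}. Each $u_j$ has the form $(a_1,a_2,-a_3,-a_4,0,\dots,0)$ with $a_i\in\{0,1\}$, and part (1) of the lemma gives
\[
14.25\,(a_1+a_2)\geq14.75\,(a_3+a_4).
\]
So either $a_3+a_4=0$, or else $a_3+a_4=1$ and $a_1+a_2=2$. In both cases
\[
a_1+a_2\geq2\,(a_3+a_4).
\]
Multiplying by $t_j$ and summing over $j$ gives $10\geq12$, a contradiction.

Thus no matrix in a neighborhood of $A\oplus0$ is realizable. For small $\varepsilon>0$, Lemma~\ref{lem:closure}(1) shows that a neighborhood of $(A\oplus0)+\varepsilon I$ has the required properties.
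\end{proof}

\begin{remark}
The proof uses Ohm's law only through the fact that voltage times current is nonnegative on each resistor. Hence the voltages and currents of Example~\ref{ex:four} cannot occur together in any network of passive resistive elements, even nonlinear ones.
\end{remark}

\section{Paramount matrices with many ports}\label{sec:many}

One might hope to characterize realizable matrices by adding to paramountcy a list of conditions on a few ports at a time. One might also hope that paramount matrices are realizable up to an absolute constant factor. We rule out both possibilities with the matrices
\[
A_n(p,h)=ww^T+\diag(0,h,\dots,h),\qquad w=(p,1,\dots,1)\in\R^n.
\]

\begin{lemma}\label{lem:family}
If $h>0$ and $1\leq p\leq1+h$, then $A_n(p,h)$ is positive definite and paramount.
\end{lemma}

\begin{proof}
Write $A=A_n(p,h)$ and $(d_1,\dots,d_n)=(0,h,\dots,h)$. The matrix $A$ is positive semidefinite. If $v^TAv=0$, then $v_2=\dots=v_n=0$ and $pv_1=0$, so $A$ is positive definite.

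Let $S\neq T$. Since $ww^T$ has rank one, \eqref{eq:diagonal} shows that $A(S,T)=0$ unless $S\setminus T=\{a\}$ and $T\setminus S=\{b\}$ are singletons. In that case
\[
|A(S,T)|=w_aw_b\prod_{i\in S\setminus a}d_i
\qquad\text{and}\qquad
A_S\geq(w_a^2+d_a)\prod_{i\in S\setminus a}d_i.
\]
It remains to check that $w_a^2+d_a\geq w_aw_b$. This follows from $p^2\geq p$ if $a=1$, and from $1+h\geq p\geq 1$ otherwise.
\end{proof}

\begin{theorem}\label{thm:local}
For every $m\geq1$ there is a positive definite paramount matrix $A$ that is not realizable, but such that every matrix obtained by terminating all but at most $m$ ports of $A$ is the admittance matrix of a network on a graph.
\end{theorem}

\begin{proof}
Let $n=16(m+1)^3+1$, $p=m+\frac12$, and $A=A_n(p,2m)$. This matrix is positive definite and paramount by Lemma~\ref{lem:family}.

Write $D=\diag(d_1,\dots,d_n)=\diag(0,2m,\dots,2m)$. Terminating port $k$ of $c\,ww^T+D$ with conductance $h$ removes the $k$th coordinate from $w$ and $D$, and multiplies $c$ by
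\[
\frac{d_k+h}{c\,w_k^2+d_k+h}\in[0,1].
\]
This factor is read as $1$ when $h=\infty$. So every iterated termination of $A$ is a principal submatrix of $c\,ww^T+D$ for some $c\in[0,1]$.

Suppose that this submatrix has size at most $m$. If port $1$ remains, its diagonal entry is $cp^2$, and the other entries in its row sum to at most $cp(m-1)$. In every other row the diagonal entry is at least $2m$, and the other entries sum to at most $p+m-2<2m$. All entries are nonnegative, so the submatrix is dominant and Theorem~\ref{thm:classical} applies.

Now suppose that $A$ is realizable. Put
\[
s=\frac{m+1/4}{n-1}\qquad\text{and}\qquad v=(1,-s,\dots,-s).
\]
Then $w\cdot v=1/4$ and $4Av=(p,1-8ms,\dots,1-8ms)$. Our choice of $n$ gives $8ms<1/(2m+2)$, and hence
\begin{equation}\label{eq:capacity}
(m+1)(1-8ms)>p.
\end{equation}
Take a decomposition $v=\sum_jt_ju_j$ from Lemma~\ref{lem:cuts}. Each $u_j$ has the form $(a_1,-a_2,\dots,-a_n)$ with $a_i\in\{0,1\}$ and
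\[
p\,a_1\geq(1-8ms)(a_2+\dots+a_n).
\]
By \eqref{eq:capacity} and integrality, $a_2+\dots+a_n\leq ma_1$. Multiplying by $t_j$ and summing gives $(n-1)s\leq m$, contrary to the definition of $s$.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $n\geq2$ and let $A$ be the paramount matrix $A_n(3/2,1/2)$. If $Y$ is realizable and $A\preceq Y\preceq CA$, then $C\geq2(n-1)/9$.
\end{theorem}

\begin{proof}
Put $s=3/(2n-2)$ and $v=(1,-s,\dots,-s)$. Then $w\cdot v=0$, so
\[
v^TYv\leq C\,v^TAv=\frac{9C}{8(n-1)}.
\]
The first column of $A$ is $\frac32w$, and therefore $w^TY^{-1}w\leq w^TA^{-1}w=1$.

Take a decomposition $v=\sum_jt_ju_j$ from Lemma~\ref{lem:cuts}. The vectors $u_j$ with first coordinate $1$ have total weight $v_1=1$. For each of them $u_j\cdot w$ is $3/2$ plus an integer, so $|u_j\cdot w|\geq1/2$. Part (2) of the lemma now gives $1/4\leq 9C/(8(n-1))$.
\end{proof}

\section{Tropicalizing principal minors of admittance matrices}\label{sec:trop}

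A network may have any number of resistors, so the realizable matrices are given to us as an infinite union of semialgebraic sets. We first replace this union, up to a bounded factor, by finitely many families with $n$ parameters each.

\subsection{Networks with few resistors}
Fix a network. A {\bf unit flow} is a vector $y\in K^\perp$ with entries in $\{0,\pm1\}$ and $y_P\neq0$. Given numbers $\rho_e\geq0$ for $e\in R$, the {\bf length} of any $y\in K^\perp$ is $\rho(y)=\sum_{e\in R}\rho_e|y_e|$.

\begin{lemma}\label{lem:technical}
Suppose that every unit flow has positive length and that the restrictions of the unit flows to $P$ span $\R^n$. Define
\[
|v|_\rho=\max\big\{|y_P\cdot v|/\rho(y)\ :\ y\text{ is a unit flow}\big\}.
\]
Then there are a set $T\subseteq R$ of size $n$, a nonsingular totally unimodular matrix $N\in\R^{T\times P}$, and numbers $\lambda_e>0$ for $e\in T$, such that
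\[
n^{-3}\,|v|_\rho^2\ \leq\ \sum_{e\in T}\frac{(Nv)_e^2}{\lambda_e^2}\ \leq\ n^3\,|v|_\rho^2\qquad\text{for all }v\in\R^n.
\]
Moreover, $\{(v,-Nv):v\in\R^n\}\subseteq\R^{P\cup T}$ is a minor of $K$.
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:reduction}
Let $Y$ be the positive definite admittance matrix of a generalized network with $n$ ports. There are a nonsingular totally unimodular $n\times n$ matrix $N$ and a positive diagonal matrix $D$ such that
\[
Y\preceq N^TDN\preceq n^7\,Y.
\]
Moreover, $N^TDN$ is the admittance matrix of a reweighted minor of the network with $n$ resistors.
\end{theorem}

\begin{proof}
Write $\|v\|=(v^TYv)^{1/2}$ and put $\rho_e=\max_{\|v\|=1}|x_e(v)|$. If $v^1,\dots,v^n$ is an orthonormal basis for this norm, then $\rho_e^2=\sum_ax_e(v^a)^2$. Hence
\begin{equation}\label{eq:trace}
\sum_{e\in R}g_e\rho_e^2=\sum_{a=1}^n\|v^a\|^2=n.
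\end{equation}
Every $y\in K^\perp$ is orthogonal to $x(v)$, so
\begin{equation}\label{eq:upper}
|y_P\cdot v|\leq\rho(y)\,\|v\|.
\end{equation}
In particular, every unit flow has positive length.

Fix $v\neq0$, and let $y\in K^\perp$ be the current given by \eqref{eq:kirchhoff}. Then $|y_P\cdot v|=\|v\|^2$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality,
\[
\rho(y)=\sum_{e\in R}g_e\rho_e|x_e(v)|\leq\sqrt n\,\|v\|.
\]
Take a conformal decomposition $y=\sum_jt_jy_j$ in $K^\perp$. Then $\sum_jt_j\rho(y_j)=\rho(y)$, while $\sum_jt_j|(y_j)_P\cdot v|\geq\|v\|^2$. Thus some $y_j$ is a unit flow with
\[
|(y_j)_P\cdot v|\geq\rho(y_j)\,\|v\|/\sqrt n>0.
\]
Since $v$ was arbitrary, the restrictions of the unit flows span $\R^n$. Together with \eqref{eq:upper} we have shown that
\[
n^{-1}\|v\|^2\leq|v|_\rho^2\leq\|v\|^2.
\]
Now apply Lemma~\ref{lem:technical} and take $D=\diag(n^4/\lambda_e^2)_{e\in T}$.
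\end{proof}

\subsection{The two tropicalizations}
For a set $\mathcal S$ of positive definite $n\times n$ matrices, let $\trop(\mathcal S)$ be the logarithmic limit set \cite{Ale} of its vectors of principal minors. It consists of the functions $F:2^{[n]}\to\R$ of the form
\[
F(S)=\lim_{m\to\infty}\log_{t_m}(Y_m)_S,\qquad Y_m\in\mathcal S,\quad t_m\to\infty.
\]
Let $\Net_n$ and $\Par_n$ be the sets of positive definite $n\times n$ matrices that are realizable and paramount, respectively. By Proposition~\ref{prop:necessary} we have $\Net_n\subseteq\Par_n$.

\begin{theorem}\label{thm:trop}
Consider the functions
\begin{equation}\label{eq:flag}
F(S)=d_n|S|+\sum_{k=1}^{n-1}(d_k-d_{k+1})\,r_k(S),\qquad d_1\geq\dots\geq d_n,
\end{equation}
where the $d_k$ are real numbers and the $r_k$ are rank functions of matroids on $[n]$.
\begin{enumerate}
\item The set $\trop(\Net_n)$ consists exactly of the functions \eqref{eq:flag} for which there is a nonsingular totally unimodular $n\times n$ matrix whose first $k$ rows represent $r_k$ for every $k$.
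\item Every function in $\trop(\Par_n)$ has the form \eqref{eq:flag} with each $r_k$ regular.
\end{enumerate}
The two sets have the same convex hull, namely the cone generated by the rank functions of regular matroids on $[n]$ and the function $S\mapsto-|S|$.
\end{theorem}

For part (2) we need to know how paramount matrices degenerate. The first assertion of the next lemma is a form of the known relation between singular paramount matrices and regular matroids; compare \cite{BW,Wei}.

\begin{lemma}\label{lem:limit}
Let $Z_m\in\Par_n$ converge to the orthogonal projection $\Pi$ onto a subspace $V\subseteq\R^n$. Then $V$ is regular. For every $S\subseteq[n]$, the Schur complement of $Z_m$ onto $S$ converges to the orthogonal projection of $\R^S$ onto $V\cap\R^S$.
\end{lemma}

\begin{proof}
Write $\Pi=Q^TQ$, where the rows of $Q$ form an orthonormal basis of $V$. Let $q_U$ be the maximal minor of $Q$ with column set $U$. The limit $\Pi$ is paramount, so $q_U^2\geq|q_Uq_{U'}|$ for all $U$ and $U'$. Thus all nonzero maximal minors of $Q$ have the same absolute value. Multiplying $Q$ by the inverse of a nonsingular maximal submatrix gives a totally unimodular matrix with row space $V$.

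Next we show that $Z_m/k\to Z/k$ whenever matrices $Z_m\in\Par_n$ converge to any matrix $Z$. This is clear if $Z_{kk}>0$. If $Z_{kk}=0$, paramountcy gives
\[
\left|\frac{(Z_m)_{ik}(Z_m)_{kj}}{(Z_m)_{kk}}\right|\leq(Z_m)_{kk}\longrightarrow0,
\]
and the conclusion holds again.

By Lemma~\ref{lem:closure}(2) we can iterate this statement over all $k\notin S$. The Schur complements therefore converge to the matrix of the quadratic form $v\mapsto\min\{|\Pi x|^2:x_S=v\}$. This minimum is the squared Euclidean distance from $v\in\R^S$ to $V^\perp+\R^{[n]\setminus S}$, and the orthogonal complement of that subspace is $V\cap\R^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
(1) Let $N$ be nonsingular and totally unimodular. Let $D_m$ be positive diagonal matrices with $\log_{t_m}(D_m)_{jj}\to d_j$, and order the rows of $N$ so that $d_1\geq\dots\geq d_n$. As in the proof of \cite[Theorem~4.1]{ARVY}, the Cauchy--Binet expansion
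\[
(N^TD_mN)_S=\sum_{|U|=|S|}N(U,S)^2\prod_{j\in U}(D_m)_{jj}
\]
has no cancellation, and so
\[
\log_{t_m}(N^TD_mN)_S\longrightarrow\max\Big\{\sum_{j\in U}d_j\ :\ N(U,S)\neq0\Big\}.
\]
The maximum is found by the greedy algorithm. It chooses $r_k(S)$ of the first $k$ rows, where $r_k(S)$ is the rank of the submatrix of $N$ with rows $[k]$ and columns $S$. Summation by parts turns the result into \eqref{eq:flag}. By Example~\ref{ex:NDN}, all functions described in (1) belong to $\trop(\Net_n)$.

Conversely, let $F\in\trop(\Net_n)$ come from a sequence $Y_m$. Replace each $Y_m$ by the matrix $N_m^TD_mN_m$ of Theorem~\ref{thm:reduction}. This changes each principal minor by a factor of at most $n^{7n}$, so it does not change $F$. There are finitely many choices for $N_m$, and we may assume that it is a fixed matrix $N$. The entries of $D_m$ are at most $\tr(N^TD_mN)$, and their product is $\det(N^TD_mN)$. Their logarithms to base $t_m$ are therefore bounded, and they converge along a subsequence. The previous paragraph now applies.

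(2) Let $F\in\trop(\Par_n)$ come from a sequence $Y_m$, and write $Y_m[S]$ for the principal submatrix on $S$. All eigenvalues of all $Y_m[S]$ lie between $\det(Y_m)/\tr(Y_m)^{n-1}$ and $\tr(Y_m)$. After passing to a subsequence, their logarithms to base $t_m$ converge. We call the limits the {\em exponents} of $S$, so that $F(S)$ is the sum of the exponents of $S$. Let $d_1\geq\dots\geq d_n$ be the exponents of $[n]$. The exponents of every $S$ lie in $[d_n,d_1]$. We may also assume that corresponding orthonormal eigenvectors of $Y_m$ converge to $q_1,\dots,q_n$.

Suppose that $d_k>\tau>d_{k+1}$ and that $\tau$ is not an exponent of any set. Put
\[
\theta_m=t_m^\tau\qquad\text{and}\qquad Z_m=\theta_m(Y_m+\theta_mI)^{-1}.
\]
The matrices $Z_m$ are paramount by Lemma~\ref{lem:closure}. They converge to the orthogonal projection onto the span $V_k$ of $q_{k+1},\dots,q_n$, so $V_k$ is regular by Lemma~\ref{lem:limit}.

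The Schur complement of $Z_m$ onto $S$ is $\theta_m(Y_m[S]+\theta_mI)^{-1}$. Its trace converges to the number of exponents of $S$ below $\tau$. By Lemma~\ref{lem:limit} it also converges to $\dim(V_k\cap\R^S)$. Hence the number of exponents of $S$ above $\tau$ is
\[
r_k(S):=|S|-\dim(V_k\cap\R^S),
\]
which is the rank function of the regular subspace $V_k^\perp$. Integrating this count over $\tau\in[d_n,d_1]$ gives \eqref{eq:flag}. For indices with $d_k=d_{k+1}$ we may take $r_k=0$.

Finally, (2) shows that both tropicalizations lie in the stated cone. If a totally unimodular matrix $B$ represents a rank function $r$, then $tB^TB+I$ is realizable for $t>0$ by Example~\ref{ex:NDN}. Its principal minor on $S$ has degree $r(S)$ in $t$, so $r\in\trop(\Net_n)$. The matrices $t^{-1}I$ give the function $-|S|$, and $\trop(\Net_n)$ is closed under nonnegative scaling. Its convex hull is therefore the whole cone.
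\end{proof}

We now apply the correspondence between bounded ratios and tropicalizations; compare \cite{BK}. It shows that the failure of paramountcy in Theorem~\ref{thm:main} cannot be detected by the boundedness of a ratio of principal minors.

\begin{corollary}\label{cor:ratios}
For integers $(\alpha_S)_{S\subseteq[n]}$, the following are equivalent.
\begin{enumerate}
\item The function $Y\mapsto\prod_SY_S^{\alpha_S}$ is bounded above on $\Par_n$.
\item This function is bounded above on $\Net_n$.
\item We have $\sum_S\alpha_S|S|=0$, and $\sum_S\alpha_Sr(S)\leq0$ for the rank function $r$ of every regular matroid on $[n]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:necessary} shows that (1) implies (2). If (2) holds, then $\sum_S\alpha_SF(S)\leq0$ for all $F\in\trop(\Net_n)$. This set contains the functions $\pm|S|$ and all regular rank functions, so (3) follows.

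Suppose that (1) fails. Since $\Par_n$ is semialgebraic, there is a semialgebraic family $Y(t)\in\Par_n$, defined for large $t$, along which the ratio is at least $t$. Every positive semialgebraic function of $t$ is asymptotic to a constant times a power of $t$. So the limits $F(S)=\lim_{t\to\infty}\log_tY(t)_S$ exist and satisfy $\sum_S\alpha_SF(S)\geq1$. By Theorem~\ref{thm:trop}(2), condition (3) fails.
\end{proof}

\begin{remark}
We do not know whether $\trop(\Net_n)=\trop(\Par_n)$. Nor do we know whether every matrix in $\Par_n$ is approximated by a realizable matrix within a factor depending only on $n$. By Theorem~\ref{thm:gap}, such a factor would have to grow at least linearly.
\end{remark}

\section{Proof of the technical lemma}\label{sec:proof}

We now prove Lemma~\ref{lem:technical}. The idea is to keep only the resistors used by $n$ shortest independent unit flows, and then to replace these flows by fundamental circuits of a single basis.

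\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Choose unit flows $c_1,\dots,c_n$ in turn. Take $c_k$ of least length among the unit flows whose restriction to $P$ lies outside the span of $(c_1)_P,\dots,(c_{k-1})_P$. The lengths $\ell_k=\rho(c_k)$ satisfy $0<\ell_1\leq\dots\leq\ell_n$. Let $R_k$ be the set of resistors in the support of at least one of $c_1,\dots,c_k$. Then
\begin{equation}\label{eq:total}
\sum_{e\in R_k}\rho_e\leq\ell_1+\dots+\ell_k\leq n\ell_k.
\end{equation}

\smallskip
\noindent{\em The fundamental circuits.}
Order $R_n$ so that each $R_k$ is an initial segment. The set $P$ is independent in the matroid of $K$. Starting from $H=\varnothing$, go through $R_n$ in order, and add $e$ to $H$ whenever $P\cup H\cup\{e\}$ is independent.

For each $e\in R_n\setminus H$ there is a unique $z^e\in K^\perp$ with $z^e_e=1$ and support in $P\cup H\cup\{e\}$. Its support is minimal, so its entries lie in $\{0,\pm1\}$ by (R1) and (R2). It uses only elements of $H$ that precede $e$. Hence \eqref{eq:total} gives
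\begin{equation}\label{eq:short}
\rho(z^e)\leq n\ell_k\qquad\text{for }e\in R_k\setminus H.
\end{equation}
Every $y\in K^\perp$ supported on $P\cup R_n$ satisfies
\begin{equation}\label{eq:expand}
y=\sum_{e\in R_n\setminus H}y_e\,z^e,
\end{equation}
because the difference of the two sides lies in $K^\perp$ and is supported on the independent set $P\cup H$. So the vectors $z^e$, restricted to $P\cup R_n$, form a basis of a minor of $K^\perp$. The matrix with these rows contains an identity matrix in the columns $R_n\setminus H$, and it is totally unimodular by (R3).

\smallskip
\noindent{\em The minor.}
Let $W_k$ be the span of the vectors $z^e_P$ with $e\in R_k\setminus H$. By \eqref{eq:expand} it contains $(c_1)_P,\dots,(c_k)_P$. Thus $W_1\subseteq\dots\subseteq W_n=\R^n$. Choose $T\subseteq R_n\setminus H$ so that, for every $k$, the vectors $z^e_P$ with $e\in T\cap R_k$ form a basis of $W_k$.

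Let $N$ be the matrix with rows $z^e_P$ for $e\in T$. It is a nonsingular $n\times n$ matrix, and it is totally unimodular as a submatrix of the matrix above. For $e\in T$ put $\lambda_e=\ell_k$, where $k$ is the least index with $e\in R_k$.

Contract $H$ and delete all resistors outside $H\cup T$. Since $P\cup H$ is independent, every $v\in\R^n$ is the restriction to $P$ of some $x\in K$ with $x_H=0$. Any such $x$ is orthogonal to each $z^e$, so $x_T=-Nv$. The resulting minor is therefore $\{(v,-Nv):v\in\R^n\}$.

\smallskip
\noindent{\em The two bounds.}
Put $q(v)=\sum_{e\in T}(Nv)_e^2/\lambda_e^2$. For $e\in T$ the vector $z^e$ is a unit flow, and \eqref{eq:short} gives
\[
|(Nv)_e|\leq\rho(z^e)\,|v|_\rho\leq n\lambda_e\,|v|_\rho.
\]
Hence $q(v)\leq n^3|v|_\rho^2$.

For the other bound, let $y$ be any unit flow. Then $\rho(y)\geq\ell_1$, and we let $k$ be the largest index with $\ell_k\leq\rho(y)$. The vector $y_P$ lies in the span of $(c_1)_P,\dots,(c_k)_P$. This is clear if $k=n$, and otherwise it follows from the choice of $c_{k+1}$. So $y_P\in W_k$, and we can write
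\[
y_P=\sum_{e\in T\cap R_k}a_e\,z^e_P.
\]
The coefficients $a_e$ are entries of $y_P^TN^{-1}$. Both $y_P$ and $N^{-1}$ have entries in $\{0,\pm1\}$, the latter by Cramer's rule, so $|a_e|\leq n$. For $e\in T\cap R_k$ we also have $\lambda_e\leq\ell_k\leq\rho(y)$. Therefore
\[
\frac{|y_P\cdot v|}{\rho(y)}\leq n\sum_{e\in T\cap R_k}\frac{|(Nv)_e|}{\lambda_e}\leq n^{3/2}\,q(v)^{1/2}.
\]
Taking the maximum over $y$ gives $|v|_\rho^2\leq n^3q(v)$.
\end{proof}

\end{document}
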